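\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\arraystretch}{1.25}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\bf The direct method of functional separation of variables can provide\\
exact solutions that are missed by polynomial differential constraints\\
of arbitrarily high order
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

A functional separable solution of a reaction-diffusion equation is known to be
missed by the compatibility analysis based on a constraint
$u_t=\theta(x,t)\varphi(u)$. We prove that, for generic coefficients, it is
missed by every invariant surface condition $u_t+\xi u_x=\eta$, and by every
constraint that expresses an $x$-derivative of order $n\ge2$ as a polynomial in
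lower derivatives. The proof rests on two general results. First, apart from the
two linearizable diffusivities, a diffusion equation with convection and source
terms has no such constraint of order above five, and the diffusivities allowing
orders three, four, and five are determined. Second, for a reaction-diffusion
equation with generic diffusivity, all such constraints come from Lie symmetries.

\section{Introduction. The methods compared}

\subsection{Functional separable solutions in implicit form}

Consider the reaction-diffusion equations
\begin{equation}
c(x)u_t=[a(x)f(u)u_x]_x+b(x)g(u). \label{rd}
\end{equation}
Throughout, all functions are real analytic, all statements are local, and
$a,c,f>0$.

In the direct method of functional separation of variables, one substitutes the
implicit ansatz $\int h(u)\,du=\phi(x)\omega(t)+\psi(x)$ into the equation and
splits the result. In this way Polyanin \cite{P1} found that the equation
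\begin{equation}
u_t=[a(x)f(u)u_x]_x+\frac{a'(x)}{\sqrt{a(x)}}\,u, \label{main}
\end{equation}
with arbitrary $a$ and $f$, has the solutions
\begin{equation}
\int\frac{f(u)}{u}\,du=4t-2\int\frac{dx}{\sqrt{a(x)}}+C_0\qquad(u\ne0).
\label{sol}
\end{equation}

\subsection{Polynomial differential constraints}\label{ss:def}

Equation \eqref{rd} and its convection-diffusion counterpart belong to the class
\begin{equation}
u_t=k(x)[f(u)u_x]_x+F_1(x,t,u)u_x+F_0(x,t,u),\qquad k>0. \label{gen}
\end{equation}
Write $u_j=\partial^ju/\partial x^j$. A \emph{polynomial constraint of order $n$}
is a relation
\begin{equation}
Q\equiv u_n-P(x,t,u,u_1,\dots,u_{n-1})=0, \label{con}
\end{equation}
where $P$ is a polynomial of any degree in $u_1,\dots,u_{n-1}$ whose coefficients
are arbitrary functions of $x,t,u$.

The order is counted after $t$-derivatives have been eliminated by means of
\eqref{gen}. Thus every invariant surface condition
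\begin{equation}
u_t+\xi(x,t,u)u_x=\eta(x,t,u) \label{isc}
\end{equation}
of the nonclassical method \cite{BC} has order two. More generally, a relation
expressing $\partial_t^j\partial_x^iu$ polynomially through the derivatives
$\partial_t^l\partial_x^mu$ with $2l+m<2j+i$ has order $2j+i$.

The constraint is \emph{compatible} with \eqref{gen} if $D_tQ$ vanishes
identically in $x,t,u,\dots,u_{n-1}$ once the $t$-derivatives and
$u_n,u_{n+1},u_{n+2}$ have been eliminated. Splitting this identity with respect
to $u_1,\dots,u_{n-1}$ gives the determining equations of the method of
differential constraints, as it is used in \cite{P2}. Compatible constraints are
also called generalized conditional symmetries \cite{FL,Zh}.

Compatibility means that the total derivatives $D_x$ and $D_t$, restricted to
\eqref{gen} and \eqref{con}, commute. Equivalently, a common solution passes
through every point $(x,t,u,\dots,u_{n-1})$; see \cite{KP}. The determining
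equations are polynomial in the coefficients of the equation and the constraint
and in their derivatives. Hence compatibility survives a limit in which these
coefficients converge locally uniformly with all derivatives.

\subsection{Question: can a more general constraint recover the solution?}

It was shown in \cite{P2} that \eqref{sol} cannot be obtained from a compatible
constraint $u_t=\theta(x,t)\varphi(u)$. The same was stated there without proof
for $u_t=\varphi(x,t,u)$, and the comparison was extended to further equations
and solutions in \cite{P3,P4}. To our knowledge, these negative results concern
only the case $\xi=0$ of \eqref{isc}. That restriction matters: the
convection-diffusion example of \cite{P2} is recovered as soon as $\xi\ne0$ is
allowed (Remark~\ref{r:conv}). We settle the question for all constraints
\eqref{con}.

Let $\mathcal K$ be the field generated over $\mathbb R$ by $u,g,g',g'',\dots$
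Call $f$ \emph{generic} if $f,f',\dots,f^{(39)}$ are algebraically independent
over $\mathcal K$. For equation \eqref{main}, where $g=u$, this says that $f$
satisfies no algebraic ODE of order below 40. One example is $f=\Gamma(u)$, which
satisfies no algebraic ODE at all \cite{Ho}. An elementary example is
$f=\sum_{j=1}^{40}e^{\lambda_ju}$ with $\lambda_j$ linearly independent over
$\mathbb Q$. Indeed, these exponentials are algebraically independent over
$\mathbb R(u)$ and span the same linear space as $f,\dots,f^{(39)}$.

\begin{theorem}\label{t:main}
Let $f$ be generic. A solution \eqref{sol} satisfies a polynomial constraint of
some order $n\ge2$ compatible with \eqref{main} if and only if
$(\sqrt a\,)''\equiv0$. If $(\sqrt a\,)''\not\equiv0$, the only compatible
polynomial constraint of order $n\ge2$ is $u_t=0$.
\end{theorem}

Order one must be excluded, for the reason given in Section~\ref{s:note}.
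Section~\ref{s:high} deals with $n\ge3$ and needs no genericity.
Section~\ref{s:rd} deals with $n=2$. It also treats the conditions \eqref{isc}
for simple diffusivities, such as polynomials.

\section{Non-linear diffusion equations with convection and source terms}
\label{s:high}

\subsection{The possible orders of a constraint}

Introduce
\begin{equation}
v=\int f\,du,\qquad \rho=f^{1/2},\qquad
R=\ddot\rho/\rho=-f^{-3/2}\,(f^{-1/2})''. \label{R}
\end{equation}
Dots denote $d/dv$, and primes on functions of $u$ denote $d/du$. The case
$R\equiv0$ consists of the linearizable diffusivities $f=\mathrm{const}$ and
$f=(k_1u+k_2)^{-2}$.

\begin{theorem}\label{t:order}
Let $R\not\equiv0$, and let \eqref{gen} have a compatible polynomial constraint
of order $n\ge3$. Then $n\le5$, and the following holds, with constants $k_j$.
\begin{itemize}
\item[(a)] If $n=5$, then $f^{-3/2}=(k_1u+k_2)(k_3u+k_4)^2$ with
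$k_1k_4\ne k_2k_3$.
\item[(b)] If $n=4$, then $f^{-2}=k_0+k_1u+\dots+k_4u^4$ with
$12k_0k_4-3k_1k_3+k_2^2=0$.
\item[(c)] If $n=3$, then $4R=\alpha^2-\dot\alpha-3\beta$ for some solution of
\begin{equation}
\ddot\alpha=2\alpha(\dot\alpha-\beta),\qquad
\ddot\beta=\alpha\dot\beta+4\dot\alpha\beta-6\beta^2. \label{ab}
\end{equation}
\end{itemize}
Conversely, under each of these conditions the equation $u_t=[f(u)u_x]_x$ has a
compatible polynomial constraint of the corresponding order. If $R\equiv0$, it
has one of every order.
\end{theorem}

The closest earlier result is the theorem on maximal dimension
\cite[Chapter~2]{GS}: a linear space invariant under a nonlinear ordinary
differential operator of order $m$ has dimension at most $2m+1$. For $m=2$ it
bounds the order of \emph{linear} constraints by five. An analogue for linear
constraints on the linearized equation is given in \cite{Z}.
Theorem~\ref{t:order} allows nonlinear, time-dependent constraints.

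Particular constraints of orders three to five are known, notably for power
diffusivities \cite{Ki,KV,GS}. The contribution of the theorem is the bound and
the completeness of the list. Its proof occupies the rest of this section.

\subsection{Reduction to homogeneous constraints}

A monomial $u_{j_1}\cdots u_{j_d}$ with all $j_i\ge1$ has \emph{degree} $d$ and
\emph{weight} $W=j_1+\dots+j_d$.

\begin{lemma}\label{l:weight}
If \eqref{con} with $n\ge2$ is compatible with \eqref{gen}, then every monomial
of $P$ has weight at most $n$.
\end{lemma}

\begin{proof}
Suppose not. Choose a point $(x_0,t_0,u,\dots,u_{n-1})$ at which each partial
derivative of $P$ in $u_1,\dots,u_{n-1}$, of any order, is nonzero unless it
vanishes identically. Let $u^0(x,t)$ be the common solution through this point,
and replace $u$ by $u^0+u$.

The equation becomes $u_t=Ku_2+Mu_1^2+F_1u_1+F_0$, with new coefficients
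depending on $x,t,u$ and with $K>0$. Since $u=0$ is now a common solution, $F_0$
and the derivative-free term of $P$ vanish at $u=0$. By the choice of the point,
every monomial of positive degree in the new $P$ has a nonzero coefficient at
$(x_0,t_0,0)$. One of them has weight above $n$, and hence degree at least two.

Let $\sigma>0$ be the maximum of $(W-n)/(d-1)$ over the monomials with $d\ge2$.
Put
\[
x=x_0+\varepsilon X,\qquad t=t_0+\varepsilon^2T,\qquad u=\varepsilon^\sigma U.
\]
A monomial of $P$ acquires the factor $\varepsilon^{\sigma(d-1)-(W-n)}$. The
derivative-free terms of the equation and the constraint become
$O(\varepsilon^2)$ and $O(\varepsilon^n)$. As $\varepsilon\to0$, we obtain the
compatible pair
\[
U_T=K_0U_2,\qquad U_n=H(U_1,\dots,U_m),\qquad m=n-1.
\]
Here $K_0>0$ is a constant, and $H\ne0$ has constant coefficients and no terms of
degree below two.

Let subscripts on $H$ denote derivatives in the $U_j$, and let
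$\delta=\sum_{j<m}U_{j+1}\,\partial/\partial U_j$. Compatibility reads
\begin{equation}
H_{mm}H^2+2H\,\delta H_m+\sum_{j,l<m}H_{jl}U_{j+1}U_{l+1}=0. \label{heat}
\end{equation}
Note that $\delta$ maps a nonconstant polynomial in $U_1,\dots,U_{m-1}$ to a
nonconstant polynomial, as one sees from the variable of highest index. Let
$\lambda U_m^r$ be the leading term of $H$ in $U_m$.

If $r\ge3$, the first term of \eqref{heat} has degree $3r-2$ in $U_m$. The others
have degree at most $2r$, so this is impossible.

If $r=2$, the coefficient of $U_m^4$ gives
$2\lambda^3+4\lambda\lambda_{m-1}+\lambda_{m-1,m-1}=0$, the last two terms being
absent for $m=1$. Comparing degrees in $U_{m-1}$ gives $\lambda=0$, which is
impossible.

If $r=1$, then \eqref{heat} shows that $H\,\delta\lambda$ has total degree at
most $\deg H$. So $\lambda$ is constant, although $H$ has no linear term.

If $r=0$, let $U_j$, $j<m$, be the variable of highest index in $H$. The
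coefficients of $U_{j+1}^2$ and $U_{j+1}$ in \eqref{heat} give $H_{jj}=0$ and
$\delta H_j=0$. Thus $H_j$ is a nonzero constant, and again $H$ has a linear
term.
\end{proof}

Now put $x=x_0+\varepsilon\sqrt{k(x_0)}\,X$ and $t=t_0+\varepsilon^2T$ in
\eqref{gen} and \eqref{con}, leaving $u$ unchanged. By Lemma~\ref{l:weight} the
limit $\varepsilon\to0$ exists. It consists of the equation
\begin{equation}
u_t=[f(u)u_x]_x \label{pure}
\end{equation}
and a compatible \emph{homogeneous} constraint of order $n$: all its monomials
have weight $n$, and its coefficients depend on $u$ only. It therefore suffices
to study such constraints for \eqref{pure}.

\subsection{A canonical form of the compatibility condition}

Equation \eqref{pure} is $v_t=\rho^2v_{xx}$. Define
\[
\partial=\rho D_x,\qquad v_j=\partial^jv,\qquad
\partial_\tau=D_t+(\dot\rho/\rho)\,v_1\partial,\qquad
L=\partial_\tau-\partial^2.
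\]
Since $v_2=v_t+(\dot\rho/\rho)v_1^2$ and
$[D_t,\partial]=(\dot\rho/\rho)v_t\,\partial$, we have
\[
\partial_\tau v=v_2,\qquad [\partial_\tau,\partial]=-Rv_1^2\,\partial .
\]
These variables imitate arc length and tangent angle in the curve shortening flow
\cite{GH}, which is the case $R=-1$.

The polynomials $G_j=-Lv_j$ satisfy $G_0=0$ and $G_j=\partial G_{j-1}+Rv_1^2v_j$.
Hence
\begin{equation}
G_n=\sum_{j=1}^n\partial^{\,n-j}(Rv_1^2v_j). \label{G}
\end{equation}
For a function $h(v_0,v_1,\dots)$, with $v_0=v$, and a coefficient $\phi(v)$,
\begin{equation}
\begin{gathered}
Lh=-\sum_{j\ge1}h_{v_j}G_j-\sum_{j,l\ge0}h_{v_jv_l}v_{j+1}v_{l+1},\\
L(\phi h)=\phi Lh-2\dot\phi\,v_1\partial h-\ddot\phi\,v_1^2h.
\end{gathered}\label{L}
\end{equation}

After division by a function of $v$, a homogeneous constraint of order $n\ge3$
takes the form $Q=v_n+\alpha(v)v_1v_{n-1}+\cdots$, homogeneous of weight $n$ in
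the $v_j$. The polynomial $LQ$ differs from $D_tQ$ by a combination of
$\partial Q$ and $\partial^2Q$, and by \eqref{L} it contains no $v_j$ with $j>n$.
So compatibility means that $Q$ divides $LQ$. The quotient is found from the
terms containing $v_n$. Since $G_n$ contains $v_n$ only in the term
$(n+2)Rv_1^2v_n$, compatibility is equivalent to
\begin{equation}
-LQ=\bigl\{2\alpha v_2+[2\dot\alpha+(n+2)R]\,v_1^2\bigr\}Q. \label{det}
\end{equation}
This identity involves $f$ only through $R(v)$. If $R\equiv0$, it is satisfied by
$Q=v_n$; indeed $Lv_n=0$ for all $n$. From now on we work on an interval where
$R\ne0$.

The part of $L$ that preserves the degree in $v_1,v_2,\dots$ is
\[
L_0=-\sum_{j,l\ge1}v_{j+1}v_{l+1}\frac{\partial^2}{\partial v_j\partial v_l},
\]
and the rest of $L$ raises the degree. Let $Q^{(d)}$ be the part of $Q$ of degree
$d$. The quadratic terms of \eqref{det} give $L_0Q^{(2)}=-2\alpha v_2v_n$. Since
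$L_0(v_jv_l)=-2v_{j+1}v_{l+1}$, it follows that
\begin{equation}
Q^{(2)}=\alpha v_1v_{n-1}. \label{Q2}
\end{equation}
The cubic terms then give
\begin{equation}
L_0Q^{(3)}=R\Bigl[\sum_{j=1}^n\partial^{\,n-j}(v_1^2v_j)-(n+2)v_1^2v_n\Bigr]
+2(\dot\alpha-\alpha^2)v_1v_2v_{n-1}. \label{Q3}
\end{equation}

\subsection{Constraints of order seven and higher}

We use the Gel'fand--Dikii symbolic representation, as applied to symmetries in
\cite{SW}. Replace $v_iv_jv_l$ by one half of the sum of
$z_1^{i-1}z_2^{j-1}z_3^{l-1}$ over the six permutations of $z_1,z_2,z_3$. Then
$\partial$ becomes multiplication by $z_1+z_2+z_3$, and $L_0$ becomes
multiplication by $-2(z_1z_2+z_2z_3+z_3z_1)$.

Take for $z_i$ the roots of $z^3-z^2-\zeta$, where $\zeta$ is a parameter. The two
multipliers are then $1$ and $0$. The power sums $s_j=z_1^j+z_2^j+z_3^j$ satisfy
$s_j=s_{j-1}+\zeta s_{j-3}$, so that
\begin{gather*}
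s_0=3,\quad s_1=s_2=1,\quad s_3=1+3\zeta,\quad s_4=1+4\zeta,\\
s_j=1+j\zeta+\tfrac12j(j-5)\zeta^2+O(\zeta^3)\quad(j\ge5).
\end{gather*}
The symbols of $v_1^2v_j$ and $2v_1v_2v_{n-1}$ are $s_{j-1}$ and
$s_{n-2}-s_{n-1}=-\zeta s_{n-4}$. Hence \eqref{Q3} gives
\[
R\Bigl[\sum_{j=0}^{n-1}s_j-(n+2)s_{n-1}\Bigr]=(\dot\alpha-\alpha^2)\,\zeta s_{n-4}.
\]
For $n\ge7$, the coefficients of $\zeta$ and $\zeta^2$ give
\begin{align*}
-\tfrac12(n+1)(n+2)R&=\dot\alpha-\alpha^2,\\
-\tfrac13(n+1)(n+2)(n-6)R&=(n-4)(\dot\alpha-\alpha^2).
\end{align*}
Together these imply $n(n+1)(n+2)R=0$. Thus $n\le6$.

\subsection{Constraints of orders three to six}

The recursion for $G_j$ gives the following; the omitted terms are not needed.
\begin{align*}
G_1={}&Rv_1^3,\qquad G_2=4Rv_1^2v_2+\dot Rv_1^4,\\
G_3={}&R(5v_1^2v_3+8v_1v_2^2)+8\dot Rv_1^3v_2+\ddot Rv_1^5,\\
G_4={}&R(6v_1^2v_4+26v_1v_2v_3+8v_2^3)+\dot R(13v_1^3v_3+32v_1^2v_2^2)
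 +13\ddot Rv_1^4v_2+\dddot Rv_1^6,\\
G_5={}&R(7v_1^2v_5+38v_1v_2v_4+26v_1v_3^2+50v_2^2v_3)\\
&+\dot R(19v_1^3v_4+129v_1^2v_2v_3+72v_1v_2^3)
 +\ddot R(26v_1^4v_3+84v_1^3v_2^2)+\cdots,\\
G_6={}&R(8v_1^2v_6+52v_1v_2v_5+90v_1v_3v_4+88v_2^2v_4+126v_2v_3^2)\\
&+\dot R(26v_1^3v_5+224v_1^2v_2v_4+155v_1^2v_3^2+524v_1v_2^2v_3+72v_2^4)
 +45\ddot Rv_1^4v_4+\cdots.
\end{align*}
By \eqref{Q2}, up to terms of degree five or more, the constraints are
\begin{align*}
n=3:\quad Q&=v_3+\alpha v_1v_2+\beta v_1^3,\\
n=4:\quad Q&=v_4+\alpha v_1v_3+\beta v_1^2v_2+\gamma v_1^4,\\
n=5:\quad Q&=v_5+\alpha v_1v_4+\beta_1v_1^2v_3+\beta_2v_1v_2^2+\gamma v_1^3v_2
 +\cdots,\\
n=6:\quad Q&=v_6+\alpha v_1v_5+\beta_1v_1^2v_4+\beta_2v_1v_2v_3+\beta_3v_2^3
 +\gamma_1v_1^3v_3+\gamma_2v_1^2v_2^2+\cdots.
\end{align*}
Substituting into \eqref{det} and using \eqref{L} gives Table~\ref{tab}. The
omitted terms do not contribute to the monomials listed. For $n=3$, the table
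contains all the nontrivial equations.

\begin{table}[!ht]
\centering\small
\caption{Coefficients of monomials in identity \eqref{det}.}\label{tab}
\medskip
\begin{tabular}{|c|c|l|}
\hline
$n$&Monomial&Equation\\ \hline
3&$v_1v_2^2$&$8R+2\dot\alpha+6\beta=2\alpha^2$\\
 &$v_1^3v_2$&$8\dot R+\ddot\alpha+6\dot\beta=2\alpha\beta+2\alpha\dot\alpha$\\
 &$v_1^5$&$\ddot R+\alpha\dot R+\ddot\beta=2\beta(R+\dot\alpha)$\\ \hline
4&$v_2^3$&$8R+2\beta=0$\\
 &$v_1v_2v_3$&$26R+2\dot\alpha+4\beta=2\alpha^2$\\
 &$v_1^2v_2^2$&$32\dot R+8\alpha R+4\dot\beta+12\gamma=2\alpha\beta$\\
 &$v_1^4v_2$&$13\ddot R+8\alpha\dot R+\ddot\beta+8\dot\gamma
   =2\alpha\gamma+2\dot\alpha\beta$\\ \hline
5&$v_1v_3^2$&$26R+2\beta_2=0$\\
 &$v_2^2v_3$&$50R+2\beta_1+4\beta_2=0$\\
 &$v_1v_2v_4$&$38R+2\dot\alpha+4\beta_1=2\alpha^2$\\
 &$v_1v_2^3$&$72\dot R+8\alpha R+2\dot\beta_2+6\gamma=2\alpha\beta_2$\\
 &$v_1^2v_2v_3$&$129\dot R+26\alpha R+4\dot\beta_1+4\dot\beta_2+6\gamma
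   =2\alpha\beta_1$\\
 &$v_1^4v_3$&$26\ddot R+13\alpha\dot R+\ddot\beta_1+2\dot\gamma
   =2\dot\alpha\beta_1$\\ \hline
6&$v_1v_3v_4$&$90R+2\beta_2=0$\\
 &$v_2v_3^2$&$126R+2\beta_2+6\beta_3=0$\\
 &$v_2^2v_4$&$88R+2\beta_1+2\beta_2=0$\\
 &$v_1v_2v_5$&$52R+2\dot\alpha+4\beta_1=2\alpha^2$\\
 &$v_2^4$&$72\dot R+2\gamma_2=2\alpha\beta_3$\\
 &$v_1^2v_3^2$&$155\dot R+26\alpha R+2\dot\beta_2+2\gamma_2=0$\\
 &$v_1^2v_2v_4$&$224\dot R+38\alpha R+4\dot\beta_1+2\dot\beta_2+6\gamma_1
   =2\alpha\beta_1$\\
 &$v_1^4v_4$&$45\ddot R+19\alpha\dot R+\ddot\beta_1+2\dot\gamma_1
   =2\dot\alpha\beta_1$\\ \hline
\end{tabular}
\end{table}

\emph{Order six.} The first four equations give
\[
\beta_1=R,\quad \beta_2=-45R,\quad \beta_3=-6R,\quad \dot\alpha-\alpha^2=-28R.
\]
Eliminating $\gamma_2$ from the next two gives $\dot R=2\alpha R$, and the
seventh gives $\gamma_1=-26\dot R$. The last equation becomes
$6\ddot R-19\alpha\dot R+2\dot\alpha R=0$, that is,
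$14(\dot\alpha-\alpha^2)R=0$. Hence $R=0$, a contradiction.

\emph{Order five.} The first three equations give $\beta_1=R$, $\beta_2=-13R$,
and $\dot\alpha-\alpha^2=-21R$. The next two give $7\dot R=2\alpha R$ and
$\gamma=-\frac{55}2\dot R$. The last becomes
$28\ddot R-13\alpha\dot R+2\dot\alpha R=0$, that is, $7\dot\alpha=\alpha^2$.
Therefore
\[
\alpha=-7/V,\qquad R=2/V^2,\qquad V=v+\mathrm{const}.
\]
The functions $\rho$ and $u\rho$ have Wronskian $\rho^2\dot u=1$, so both solve
$\ddot\phi=R\phi$. For $R=2/V^2$, the solutions are spanned by $V^2$ and
$V^{-1}$. Thus $V^3$ is a fractional-linear function of $u$, and differentiating
gives (a).

Conversely, (a) makes $V^3$ fractional-linear in $u$ for a suitable constant in
$V$. Then $\rho=\dot u^{-1/2}$ is a combination of $V^2$ and $V^{-1}$, so
$R=2/V^2$. One such diffusivity is $f=u^{-4/3}$. In this case $\phi=u^{-4/3}$
satisfies $\phi_t=\phi\phi_{xx}-\frac34\phi_x^2$. The right-hand side maps
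quartics in $x$ to quartics \cite{Ki,GS}, so the homogeneous constraint
$D_x^5\phi=0$ is compatible. Since \eqref{det} depends only on $R(v)$, the same
$Q$, up to $v\mapsto\pm v+\mathrm{const}$, serves for every $f$ in (a).

\emph{Order four.} The first three equations give $\beta=-4R$,
$\dot\alpha-\alpha^2=-5R$, and $\gamma=-\frac43(\dot R+\alpha R)$. The last then
reduces to $\ddot R=8R^2$. Put $\Phi=f^{-2}$, so that $d/dv=\Phi^{1/2}d/du$. Then
\[
R=-\frac{\Phi''}4+\frac{3\Phi'^2}{16\Phi},\qquad
\ddot R-8R^2=-\frac J8,\qquad J=2\Phi\Phi''''-2\Phi'\Phi'''+\Phi''^2 .
\]
We have $J'=2\Phi\Phi^{(5)}$, and $J=4(12k_0k_4-3k_1k_3+k_2^2)$ when $\Phi$ is a
quartic. So $\ddot R=8R^2$ is equivalent to (b).

Conversely, let $\ddot R=8R^2$. The equations for $n=3$ then hold with $\alpha=0$
and $\beta=-\frac43R$. Hence $Q_3=v_3-\frac43Rv_1^3$ satisfies
$LQ_3=-5Rv_1^2Q_3$. Any nonzero solution $\chi(v)$ of $\ddot\chi=5R\chi$ likewise
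satisfies $L\chi=-5Rv_1^2\chi$. For $h=Q_3/\chi$ we therefore get
\[
Lh=2\chi^{-1}\partial\chi\,\partial h,\qquad
L(\partial h)=\partial\bigl(2\chi^{-1}\partial\chi\,\partial h\bigr)
-Rv_1^2\,\partial h .
\]
Thus $\chi\,\partial h=0$ is a compatible constraint of order four. This covers,
for example, $f=(1+u^3)^{-1/2}$. For $f=u^{-1/2}$ and $f=u^{-3/2}$, constraints
with leading part $Q_3$ appear in \cite{KV}.

\emph{Order three.} The first equation is $4R=\alpha^2-\dot\alpha-3\beta$.
Eliminating $R$ from the other two gives exactly \eqref{ab}. This proves (c) and
its converse, and completes the proof of Theorem~\ref{t:order}.\qed

\begin{remark}\label{r:gen}
A generic $f$ allows no constraint of order $n\ge3$. Indeed, in cases (a) and (b),
and when $R\equiv0$, the function $f$ is algebraic over $\mathbb R(u)$. In case
(c), the field
$\mathbb R(\alpha,\dot\alpha,\beta,\dot\beta,\rho,\dot\rho)$ contains $f$ and is
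closed under $d/du=\rho^2d/dv$. So $f,f',\dots,f^{(6)}$ are algebraically
dependent.
\end{remark}

\section{Non-linear reaction-diffusion equations in an inhomogeneous medium}
\label{s:rd}

\subsection{Using polynomial differential constraints}

In the variable $y=\int\sqrt{c/a}\,dx$, equation \eqref{rd} becomes
\begin{equation}
u_t=(fu_y)_y+p(y)fu_y+q(y)g,\qquad p=(\ln\sqrt{ac}\,)_y,\quad q=b/c. \label{pq}
\end{equation}

\begin{theorem}\label{t:class}
Let $q\ne0$, let $g$ be nonconstant, and let $f$ be generic. Up to equivalence
modulo \eqref{pq}, the compatible polynomial constraints of order $n\ge2$ are
exactly the following:
\begin{itemize}
\item[(i)] $u_t=0$;
\item[(ii)] $u_t=k_0u_y$, if $p$ and $q$ are constant;
\item[(iii)] $2(t-t_0)u_t+(y-y_0)u_y=0$, if $p=k_1/(y-y_0)$ and
$q=k_2/(y-y_0)^2$.
\end{itemize}
\end{theorem}

\begin{proof}
These constraints express invariance under a translation or a scaling of
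\eqref{pq}, so they are compatible. For the converse, Remark~\ref{r:gen} gives
$n=2$.

\medskip
1.\enspace\emph{The determining equations.} This step holds for every $f$. Put
$w=fu_y$. By Lemma~\ref{l:weight}, the constraint and the equation can be written
as
\begin{equation}
fu_t=Aw^2+Bw+C,\qquad fw_y=Aw^2+\tilde Bw+\tilde C, \label{ABC}
\end{equation}
where $A,B,C$ depend on $y,t,u$, and $\tilde B=B-pf$, $\tilde C=C-qfg$. Let
\[
S=Aw+B+C/w,\qquad Y=Aw+\tilde B+\tilde C/w .
\]
In the coordinates $(y,t,u,w)$, with $w\ne0$, consider the vector fields
\[
\mathcal U=\frac fwD_y=\partial_u+\frac fw\partial_y+Y\partial_w,\qquad
\mathcal T=D_t-SD_y=\partial_t-S\partial_y+\Omega\,\partial_w .
\]
Since $D_tw=D_y(wS)$, we have $\Omega=(w^2/f)\,\mathcal US$. Write
$\Omega=\sum_{j=-1}^3\omega_jw^j$. Expanding $\mathcal US$ gives
\begin{gather}
A_u=f\omega_3-A^2,\quad B_u=f\omega_2-A\tilde B-fA_y,\quad
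C_u=f(\omega_1-B_y+qgA), \label{d1}\\
\omega_0=C_y-\tilde BC/f,\qquad \omega_{-1}=qgC-C^2/f. \notag
\end{gather}
For a compatible constraint, $[\mathcal U,\mathcal T]$ is a combination of
$\mathcal U$ and $\mathcal T$. It annihilates $u$ and $t$, so it is zero.
Applying it to $w$ gives $\mathcal U\Omega=\mathcal TY$. The coefficients of
$w^3,\dots,w^{-1}$ in this identity are
\begin{align}
&(\omega_3)_u+2A\omega_3=0, \label{e3}\\
&(\omega_2)_u+f(\omega_3)_y+A\omega_2+3\tilde B\omega_3+AA_y=0, \label{e2}\\
&(\omega_1)_u+f(\omega_2)_y+2\tilde B\omega_2+4\tilde C\omega_3
 +A\tilde B_y+BA_y=A_t, \label{e1}\\
&(\omega_0)_u+f(\omega_1)_y-A\omega_0+\tilde B\omega_1+3\tilde C\omega_2
 +A\tilde C_y+B\tilde B_y+CA_y=B_t, \label{e0}\\
&(\omega_{-1})_u+f(\omega_0)_y-2A\omega_{-1}+2\tilde C\omega_1
 +B\tilde C_y+C\tilde B_y=C_t. \label{em}
\end{align}

\medskip
2.\enspace\emph{Splitting with respect to $f$.} The unknowns depend on $f$, so
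such a splitting needs justification. Assign rank $0$ to $A,\omega_3$, rank $1$
to $B,\omega_2$, and rank $2$ to $C,\omega_1$. Let $\partial_y$ raise the rank by
one and $\partial_t$ by two. These six functions have $2(9+6+4)=38$ derivatives
$\partial_y^i\partial_t^j$, $i,j\ge0$, of rank at most four. Fix $(y,t)$, regard
these derivatives as functions of $u$, and let $\mathcal E$ be the field they
generate over $\mathcal K$.

Equations \eqref{d1}--\eqref{e1} express the $u$-derivative of each of the six
functions through quantities of no higher rank. These expressions are affine in
$f$ and free of $f'$. Both properties persist under $\partial_y$ and
$\partial_t$. Hence
\[
\frac{d}{du}\,\mathcal E\subset\mathcal E+f\mathcal E .
\]
If $f'$ belonged to $\mathcal E(f)$, this field would contain all derivatives of
$f$. Its transcendence degree over $\mathcal K$ is at most 39, so $f$ would not be
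generic. Therefore $f'\notin\mathcal E(f)$, and the inclusion above then gives
$f\notin\mathcal E$. Consequently,
\begin{equation}
X_0+fX_1=0,\quad X_0,X_1\in\mathcal E\quad\Longrightarrow\quad X_0=X_1=0.
\label{split}
\end{equation}
This holds at every $(y,t)$.

\medskip
3.\enspace\emph{Proof that $C=0$.} Equation \eqref{em} contains $f'$ only in the
term $C^2f'/f^2$, which comes from $(\omega_{-1})_u$. All its other terms lie in
$\mathcal E(f)$. Hence $C\equiv0$. Then $\omega_0=\omega_{-1}=0$ and
$\omega_1=B_y-qgA$, and \eqref{em} becomes
\begin{equation}
B_y+\frac{q_y}{2q}B=qgA. \label{By}
\end{equation}

\medskip
4.\enspace\emph{Proof that $A=0$.} Modulo $f\mathcal E$, equations \eqref{d1}
give
\[
A_u\equiv-A^2,\quad A_{yu}\equiv-2AA_y,\quad B_u\equiv-AB,\quad
B_{yu}\equiv-(AB)_y .
\]
Differentiate \eqref{By} in $u$, apply \eqref{split}, and simplify by \eqref{By}.
This gives
\begin{equation}
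A_yB+qg'A=0. \label{Ay}
\end{equation}
The same operation applied to \eqref{Ay} gives $qA(g''+2g'A)=0$. If
$A\not\equiv0$, then $A=-g''/(2g')$ is independent of $y$, which contradicts
\eqref{Ay}. So $A\equiv0$.

\medskip
5.\enspace\emph{Finding $B$.} Now $\omega_3=0$, $(\omega_2)_u=0$,
$B_u=f\omega_2$, and $\omega_1=B_y$. By \eqref{split}, equation \eqref{e0} splits
into
\begin{equation}
B_t=2BB_y,\qquad B_{yy}-(pB)_y=3qg\omega_2. \label{last}
\end{equation}
Differentiating the second relation in $u$ and splitting again gives
$qg'\omega_2=0$. So $\omega_2=0$, and \eqref{By} gives $B=\mu(t)|q|^{-1/2}$. The
case $\mu\equiv0$ is (i).

Otherwise the first relation in \eqref{last} reads
$\mu_t=2\mu^2(|q|^{-1/2})_y$. Thus $|q|^{-1/2}$ is affine in $y$, and the second
relation gives $(pB)_y=0$. If $q$ is constant, so are $B$ and $p$, which is (ii).
If $q$ is not constant, then $q=k_2/(y-y_0)^2$, $B=-(y-y_0)/[2(t-t_0)]$, and
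$p=k_1/(y-y_0)$, which is (iii).
\end{proof}

\subsection{Using functional separation of variables}

For equation \eqref{main} we have $g=u$, $p=(\sqrt a\,)_x$, and $q=2p$. So
\eqref{pq} reads
\[
u_t=w_y+p(y)(w+2u).
\]
On the functions \eqref{sol},
\begin{equation}
w=-2u,\qquad fu_t=4u. \label{onsol}
\end{equation}
Hence $w_y=4u/f=u_t$, which confirms that they are solutions for every $p$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $p$ is constant, the equation is invariant under translations in $y$ and $t$.
The constraint $u_t+2u_y=0$ is then compatible, and \eqref{sol} satisfies it.

If $p$ is nonconstant, apply Theorem~\ref{t:class} where $p\ne0$. Case (ii) is
excluded, and case (iii) contradicts $q=2p$. The only constraint is therefore
$u_t=0$, and by analyticity this holds on the whole domain. By \eqref{onsol}, no
solution \eqref{sol} satisfies it.
\end{proof}

\begin{remark}\label{r:conv}
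The convection-diffusion example of \cite{P2} behaves differently. In the variable
$y$, its equation $u_t=[afu_x]_x-\frac12a'fu_x$ is $u_t=(fu_y)_y$. Its solutions
$\int(f/u)\,du=\kappa t\pm\sqrt\kappa\,y+C_0$ are traveling waves, and they
satisfy the compatible constraint $u_t=\pm\sqrt{\kappa a}\,u_x$.
\end{remark}

\subsection{Using the nonclassical method for simple diffusivities}

For the conditions \eqref{isc} and the whole family \eqref{sol}, genericity can be
replaced by an explicit test.

\begin{proposition}
Let $(\sqrt a\,)''\not\equiv0$. Suppose that $f$ is nonconstant and satisfies no
relation
\begin{equation}
(v+k_0)(f'-k_1f^2)=k_2f^3,\qquad k_1\ne0. \label{test}
\end{equation}
Then no condition \eqref{isc} compatible with \eqref{main} is satisfied by the
solutions \eqref{sol} for all $C_0$ in an interval. This applies to every
nonconstant polynomial $f$ and to $f=e^u$.
\end{proposition}

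\begin{proof}
Condition \eqref{isc} is \eqref{ABC} with $A=0$. Hence $\omega_3=0$,
$(\omega_2)_u=0$, and $B=\omega_2v+B_0(y,t)$. The graphs of the solutions fill an
open set, on which \eqref{onsol} gives $C=2u(B+2)$. By \eqref{d1},
$\omega_1=B_y+2(B+2)/f+2u\omega_2$. Equation \eqref{e1} then becomes
\begin{equation}
(B+2)(f'-\omega_2f^2)=[(\omega_2)_y-p\omega_2]f^3. \label{key}
\end{equation}
If $\omega_2\ne0$ at some $(y,t)$, this is a relation \eqref{test}. So
$\omega_2\equiv0$, and therefore $B=-2$ and $C=\omega_1=0$. Now \eqref{em} gives
$q_y=0$, a contradiction.

For a polynomial $f$ of degree $d\ge1$, the left side of \eqref{test} has degree
$3d+1$, while the right side has degree at most $3d$. For $f=v=e^u$, the
coefficients of $e^u$ and $e^{2u}$ would give both $k_0=0$ and $k_0k_1=1$.
\end{proof}

For $\xi=0$ we have $B=\omega_2=0$, and \eqref{key} forces $f'=0$. This proves,
for the family \eqref{sol} and every nonconstant $f$, the statement left unproved
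in \cite[Remark~2]{P2}.

\section{A note on constraints of order one and the scope of the results}
\label{s:note}

Every one-parameter family of solutions with $\partial u/\partial C_0\ne0$ defines
a compatible constraint $u_x=P(x,t,u)$. For \eqref{sol}, it is
$\sqrt a\,fu_x=-2u$. So no non-existence result can include $n=1$. In this case,
however, the determining equation has no free derivative to split by, and solving
it is equivalent to solving the original PDE \cite{KP}.

Likewise, $n$-parameter families of solutions correspond to compatible constraints
with unrestricted $P$ \cite{KP}. Some restriction on the form of $P$ is therefore
unavoidable. Constraints rational in the derivatives are not covered here, nor are
the Klein--Gordon and boundary layer examples of \cite{P2}.

Theorem~\ref{t:main} also needs some hypothesis on $f$. For constant $f$, equation
\eqref{main} is linear, and \eqref{sol} satisfies compatible linear constraints of
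every order. The number 40 in the definition of genericity comes from the count in
step~2 of the proof of Theorem~\ref{t:class} and is not claimed to be optimal.

\end{document}
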